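\documentclass[11pt,letterpaper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\z}{\bm{z}}
\newcommand{\vv}{\bm{v}}
\newcommand{\cc}{\bm{c}}
\newcommand{\uu}{\bm{u}}
\newcommand{\dd}{\bm{\delta}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Phat}{\widehat{\mathcal{P}}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Rnng}{\mathbb{R}_{\geq 0}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Existence and Characterization of Minimax Optimal\\ Sequential Hypothesis Tests for Markov Processes}
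\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax sequential testing problem of Fau\ss{}, Zoubir and Poor is solved without assuming that the uncertainty sets are compact, closed or convex, or that least favorable distributions exist. First, the attainable combinations of worst-case expected run length and error probabilities are determined exactly from the smallest solution of an integral equation. Second, one time-homogeneous rule, whose test statistic is a vector of performance guarantees, is shown to attain all of them. This gives existence, and necessary and sufficient optimality conditions, for both the weighted sum and the constrained formulation. The largest solution of the equation governs the tests that terminate under all hypotheses, and the solution is unique if and only if the hypotheses are distinguishable. The results cover all dominated uncertainty sets that depend measurably on the state, as well as undominated contamination, total variation and Wasserstein neighborhoods. An example on four points shows that no test based on the least favorable likelihood ratios need be minimax, so that the earlier sufficient conditions require a correction.
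\end{abstract}

\section{Introduction}

A sequential test saves observations by letting the data determine when to stop \cite{Wald1947}. Its run length and its error probabilities, however, are only as reliable as the model it was designed for. The minimax approach replaces the model with sets of feasible distributions and optimizes the worst case.

For Markov processes and any number of hypotheses, this problem was formulated by Fau\ss{}, Zoubir and Poor \cite{FZP}. Their main result, \cite[Theorems 7--9]{FZP}, has two parts. One is an integral equation for the optimal cost, which is stated to have a unique solution. The other is a sufficient condition: if a supremum in this equation is attained, then the maximizers are least favorable and the optimal tests for them are minimax. Attainment is tied to compactness of the uncertainty sets, and it is conjectured in \cite[Section 7.2]{FZP} that minimax solutions exist without it.

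The approach taken here is to change the test statistic. Instead of likelihood ratios, the test tracks a vector of \emph{guarantees}, that is, bounds on the remaining run length and on the error probabilities that it has to honor under all feasible distributions. No least favorable distribution is needed to update this vector. The following results are obtained.
\begin{itemize}
\item The region of attainable worst-case performance is determined exactly, and each of its points is attained by the same time-homogeneous rule, started at that point (Theorem~\ref{th:main}). In the setting of \cite{FZP}, only measurability is assumed. Standard undominated uncertainty models are covered as well.
\item Minimax tests are shown to exist in both formulations of \cite{FZP}, and they are characterized by necessary and sufficient conditions (Theorem~\ref{th:minimax}). The conjecture is thus true for tests, although least favorable distributions can fail to exist.
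\item The smallest and the largest solution of the integral equation are both identified as minimax costs, and uniqueness is characterized (Theorem~\ref{th:term}). For separated hypotheses, iterating the equation converges geometrically (Theorem~\ref{th:cost}).
\item Theorems 7--9 of \cite{FZP} are shown not to hold as stated, even for compact convex sets on a finite sample space (Section~\ref{sec:examples}). Optimality for the least favorable distributions is a necessary condition, and it is sufficient under an additional assumption that excludes ties (Corollary~\ref{cor:lr}).
\end{itemize}

The related work falls into three groups. Exact solutions are known for special models, beginning with the fixed sample size tests of Huber and Strassen \cite{Huber1965,HS1973}; see \cite{Survey} for a survey. The closest result after \cite{FZP} is the solution of the nonparametric Kiefer--Weiss problem in \cite{FPZ2026}, which follows the earlier study \cite{FP2020}. It concerns two simple i.i.d.\ hypotheses, with the run length maximized over all distributions. Its test statistic contains the expected remaining sample size, which corresponds to the first coordinate of the statistic used here. A second group gives optimal error exponents against adaptive adversaries \cite{BHLP,Modak}. The third consists of abstract theorems. Under domination, weak compactness is the classical route to the bare existence of minimax procedures \cite{Wald1950,LeCam1955}, but it provides neither a test statistic nor a recursion. Non-sequential duality without domination is treated in \cite{LRR}.

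Several ideas are borrowed from other areas. Guarantees as state variables go back to the self-generating sets of Abreu, Pearce and Stacchetti \cite{APS} and to De Meyer's dual game \cite{DeMeyer}. The measurability framework is that of \cite{BS,BN}. Combining a limit operation with Choquet's capacitability argument follows Mokobodzki \cite{Talagrand}; see also \cite{BCK}. Transfinite value iteration is used as in Maitra and Sudderth \cite{MS}.

Section~\ref{sec:problem} states the problem and Section~\ref{sec:cost} studies the integral equation. Lower and upper bounds are developed in Sections~\ref{sec:lfd} and~\ref{sec:guarantees} and are combined in Section~\ref{sec:main}. A discussion and examples follow in Sections~\ref{sec:discussion} and~\ref{sec:examples}. The proofs are collected in the appendices.

\section{Notation and Problem Formulation}\label{sec:problem}

\subsection{Notation}

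Vectors are set in boldface. Their inner product is $\ip{\bm x}{\bm y}$, while $\bm{xy}$ and inequalities are meant element-wise. The probability simplex in $\mathbb R^K$ is $\Delta^K$, the unit mass at $x$ is $\iota_x$, and $0\cdot\infty=0$.

\emph{Measurable} always means universally measurable. A function $f$ is \emph{upper semianalytic} (u.s.a.) if all sets $\{f>c\}$ are analytic. The following facts from \cite[Chapter 7]{BS} are used.
\begin{description}
\item[(F1)] Analytic sets are measurable. Measurable maps and kernels can be composed and integrated like Borel ones. Nonnegative u.s.a.\ functions are preserved by sums, products, countable suprema and infima, substitution of Borel maps, and integration against Borel kernels.
\item[(F2)] If $f$ is u.s.a.\ on an analytic set $A\subset S\times T$ with nonempty sections, then $s\mapsto\sup_{t\in A_s}f(s,t)$ is u.s.a. If this supremum is finite, then for each $\eps>0$ there is a measurable selection of $\eps$-maximizers that is exact wherever the supremum is attained.
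\end{description}

\subsection{Underlying stochastic process}

The observations $(X_n)_{n\ge1}$ take values in $\Omega_X$. Their past is summarized by a state in $\Omega_\Theta$, which starts at a known value $\theta_0$ and evolves as $\Theta_{n+1}=\xi(\Theta_n,X_{n+1})$. The state may be the entire past.
\begin{description}
\item[Assumption 1:] The spaces $\Omega_X$ and $\Omega_\Theta$ are Polish and $\xi$ is Borel.
\end{description}
The Polish space of distributions on $\Omega_X$, with the weak topology, is denoted by $\mathcal M$.

\subsection{Uncertainty model and hypotheses}

Let $K\ge2$. For each $k=0,\dots,K$, a family of uncertainty sets $\Pcal^{(k)}_\theta\subset\mathcal M$ is given.
\begin{description}
\item[Assumption 2:] The sets are nonempty and $\{(\theta,P):P\in\Pcal^{(k)}_\theta\}$ is analytic.
\item[Assumption 3:] Each family is of one of the following two types.

(a) \emph{Dominated:} there is a Borel probability kernel $\mu^{(k)}_\theta$ with $P\ll\mu^{(k)}_\theta$ for all $P\in\Pcal^{(k)}_\theta$.

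(b) \emph{Transport type:} $\Pcal^{(k)}_\theta$ consists of the first marginals of all distributions $\Gamma$ on $\Omega_X\times Y_k$ that have second marginal $\nu^{(k)}_\theta$ and satisfy $\int\kappa_k(\theta,x,y)\,\Gamma(\dint x,\dint y)\le1$. Here $Y_k$ is Polish, $\nu^{(k)}_\theta$ is a Borel probability kernel, $\kappa_k$ is Borel with values in $[0,\infty]$, and $\kappa_k(\theta,x_k^*(\theta,y),y)=0$ for some Borel map $x_k^*$.
\end{description}
Assumptions 1 and 2 supply the measurability that is left implicit in \cite{FZP}, and type (a) contains the uncertainty sets of that paper. Type (b) adds undominated models. With $Y_k=\Omega_X$, the costs $\eps^{-1}1_{\{x\ne y\}}$, $(\operatorname{dist}(x,y)/\eps)^p$ and $0$ give total variation balls, Wasserstein balls and the set of all distributions. For $\eps$-contamination, let $\nu^{(k)}_\theta$ put mass $\eps$ on an extra point $*$, and let the cost be $0$ if $y\in\{x,*\}$ and $\infty$ otherwise.

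Let $\Pcal_k(\theta_0)$ be the set of distributions of $(X_n)_{n\ge1}$ generated by measurable kernels
\[
P_n(\,\cdot\mid x_1,\dots,x_n)\in\Pcal^{(k)}_{\theta_n},\qquad n\ge0 .
\]
These distributions are called \emph{feasible}. Like the least favorable kernels in \cite{FZP}, the kernels may depend on more of the past than $\theta_n$. The hypotheses are $\mathcal H_k\colon\Pbb\in\Pcal_k(\theta_0)$ for $k=1,\dots,K$, and the run length is evaluated over $\Pcal_0(\theta_0)$.

The set of mixtures $\int P\,m(\dint P)$, where $m$ is a distribution on $\mathcal M$ with $m(\Pcal^{(k)}_\theta)=1$, is denoted by $\Phat^{(k)}_\theta$. The product of these $K+1$ convex sets is $\Phat_\theta$.

\subsection{Testing policies and test statistics}

A policy $\pi$ consists of measurable maps $\psi_n\colon\Omega_X^n\to[0,1]$ and $\dd_n\colon\Omega_X^n\to\Delta^K$, $n\ge0$. Having reached time $n$, the test stops with probability $\psi_n$ and then accepts $\mathcal H_k$ with probability $\delta_{k,n}$. Stopping at $n=0$ is allowed, as it is in the cost function of \cite{FZP}. The stopping time is $\tau$, and $S_n=\prod_{i<n}(1-\psi_i)$ is the probability of $\{\tau\ge n\}$ given the observations.

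A policy is \emph{Borel} if all its maps are. It is \emph{time-homogeneous} if $(\psi_n,\dd_n)$ is a fixed function of a statistic that is updated by a fixed rule. It is \emph{terminating} if $\tau<\infty$ almost surely under every feasible distribution.

\subsection{Performance metrics and problem formulation}

Let $\bm e=(1,0,\dots,0)$ and $\bm\ell(\dd)=(0,1-\delta_1,\dots,1-\delta_K)$, and define
\begin{equation}\label{eq:risk}
r_k(\pi,\Pbb)=E_\Pbb\sum_{n\ge0}S_n\bigl[\psi_n\ell_k(\dd_n)+(1-\psi_n)e_k\bigr],
\qquad r_k(\pi,\theta)=\sup_{\Pbb\in\Pcal_k(\theta)}r_k(\pi,\Pbb).
\end{equation}
Thus $r_0$ is the expected run length and, for $k\ge1$, $r_k$ is the probability of stopping and rejecting $\mathcal H_k$. A run that never stops rejects no hypothesis. The effect of admitting only terminating policies is determined in Theorem~\ref{th:term}.

The two problems of \cite{FZP} are, for given $\bm\lambda\in\Rnng^K$ and $\overline{\bm\alpha}\in[0,1]^K$,
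\begin{gather}
\inf_\pi\ r_0(\pi,\theta_0)+\sum_{k=1}^K\lambda_k\,r_k(\pi,\theta_0),\label{eq:weighted}\\
\inf_\pi\ r_0(\pi,\theta_0)\quad\text{s.t.}\quad r_k(\pi,\theta_0)\le\overline\alpha_k,\quad k=1,\dots,K.\label{eq:constrained}
\end{gather}

\section{Properties of the Cost Function}\label{sec:cost}

Let $\Omega_\rho=\Rnng^{K+1}\times\Omega_\Theta$. For weights $\z=(z_0,\dots,z_K)$, the cost of stopping is
\[
g(\z)=\min_{\dd\in\Delta^K}\ip{\z}{\bm\ell(\dd)}=\sum_{k=1}^Kz_k-\max_{1\le k\le K}z_k .
\]
Let $\Ucal$ be the set of u.s.a.\ functions $f$ on $\Omega_\rho$ that are homogeneous of degree one in $\z$ and satisfy $0\le f\le g$. Concavity always refers to $\z$. A concave $f\in\Ucal$ is superadditive, and hence nondecreasing, in $\z$. Define
\begin{align}
Df(\z,\theta)&=\sup_{\bm P\in\Phat_\theta}\int f\bigl(\z\bm p(x),\xi(\theta,x)\bigr)\,\mu(\dint x),\label{eq:D}\\
Bf(\z,\theta)&=\min\{\,g(\z),\ z_0+Df(\z,\theta)\,\}.\notag
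\end{align}
Here $\bm p$ is the vector of densities of $\bm P=(P_0,\dots,P_K)$ with respect to any $\sigma$-finite $\mu$ that dominates these $K+1$ distributions. By homogeneity, the integral does not depend on $\mu$. The equation of interest is
\begin{equation}\label{eq:bellman}
f=Bf,\qquad f\in\Ucal .
\end{equation}

\begin{lemma}\label{lm:operators}
The operators $D$ and $B$ are monotone, map $\Ucal$ into itself and preserve concavity. If all families are dominated and $f$ is concave, then each $\Phat^{(k)}_\theta$ in \eqref{eq:D} can be replaced by the convex hull of $\Pcal^{(k)}_\theta$.
\end{lemma}

For convex dominated sets and concave $f$, \eqref{eq:bellman} is therefore the equation system of \cite[Theorem 7]{FZP}, with the coefficients $\lambda_k$ absorbed into $z_k$.

\begin{theorem}\label{th:cost}
Equation \eqref{eq:bellman} has a smallest solution $\rho$ and a largest solution $\orho$. They have the following properties.
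\begin{enumerate}
\item Both are concave, and $B^n0$ increases to $\rho$.
\item With $\z^\circ=(0,z_1,\dots,z_K)$, one has $\rho(\z^\circ,\theta)=0$ and $\orho(\z,\theta)\le\rho(\z,\theta)+\orho(\z^\circ,\theta)$.
\item Suppose that $\int\sqrt{\dint P\,\dint Q}\le a<1$ for all $\theta$, all $1\le i<j\le K$ and all $P\in\Phat^{(i)}_\theta$, $Q\in\Phat^{(j)}_\theta$. Then $\rho=\orho$ and, for every $f\in\Ucal$,
\[
\lvert B^nf(\z,\theta)-\rho(\z,\theta)\rvert\le a^n\sum_{1\le i<j\le K}\sqrt{z_iz_j}.
\]
\end{enumerate}
\end{theorem}

Both statements are proven in Appendix~\ref{apd:cost}.

\section{Nearly Least Favorable Distributions}\label{sec:lfd}

Suppose that a measurable selection $\bm Q_n(\z,\theta)\in\Phat_\theta$ is given for each $n$. Let $\overline Q_n$ be the average of the components of $\bm Q_n(\z_n,\theta_n)$, let $\bm q_n$ be their densities with respect to $\overline Q_n$, and update the weights by
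\begin{equation}\label{eq:lr}
\z_{n+1}=\z_n\,\bm q_n(x_{n+1}),\qquad \z_0=\z .
\end{equation}
The kernels $Q_{k,n}$ and $\overline Q_n$ generate distributions $\Qbb_k$ and $\overline\Qbb$ of the whole sequence. On the first $n$ coordinates, $z_{k,n}$ is the density of $z_k\Qbb_k$ with respect to $\overline\Qbb$. With exact maximizers of \eqref{eq:D}, this is the construction of \cite{FZP}. Approximate maximizers always exist, and they suffice for a lower bound.

\begin{theorem}\label{th:lower}
For all $(\z,\theta)\in\Omega_\rho$ and $\eps>0$, there are mixtures $\Qbb_k$ of members of $\Pcal_k(\theta)$ such that every policy satisfies
\[
\ip{\z}{\bm r(\pi,\theta)}\ \ge\ \sum_{k=0}^Kz_k\,r_k(\pi,\Qbb_k)\ \ge\ \rho(\z,\theta)-\eps .
\]
The same statement holds with $\orho$ in place of $\rho$ if only terminating policies are considered.
\end{theorem}

The proof is given in Appendix~\ref{apd:lower}.

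\section{Guarantees as Test Statistics}\label{sec:guarantees}

For concave $f\in\Ucal$, define
\begin{align*}
V_f(\theta)&=\{\vv\in[0,\infty]^{K+1}:\ip{\z}{\vv}\ge f(\z,\theta)\text{ for all }\z\in\Rnng^{K+1}\},\\
\partial f(\z,\theta)&=\{\vv\in V_f(\theta):\ip{\z}{\vv}=f(\z,\theta)\}.
\end{align*}
For strictly positive $\z$, the second set is the usual superdifferential. Infinite coordinates are admitted because nothing has to be guaranteed for criterion $k$ after an observation that is impossible under the $k$th family.

\begin{lemma}\label{lm:V}
The set $V_f(\theta)$ is compact and convex, and rational $\z$ suffice in its definition. The graph of $V_f$ is coanalytic. The set $\partial f(\z,\theta)$ is never empty.
\end{lemma}

\begin{definition}
A \emph{guarantee process} for $\pi$ is a sequence of measurable maps $\vv_n\colon\Omega_X^n\to[0,\infty]^{K+1}$ such that, for all $n$, $k$ and $x_1,\dots,x_n$,
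\begin{equation}\label{eq:guarantee}
v_{k,n}\ge\psi_n\ell_k(\dd_n)+(1-\psi_n)\Bigl(e_k+\sup_{P\in\Pcal^{(k)}_{\theta_n}}\int v_{k,n+1}(x_1,\dots,x_n,x)\,P(\dint x)\Bigr).
\end{equation}
\end{definition}

\begin{lemma}\label{lm:guarantee}
If $\pi$ has a guarantee process that starts at $\vv$, then $\bm r(\pi,\theta_0)\le\vv$. For Borel policies, the converse holds as well.
\end{lemma}

The next theorem is the central step. It says that every guarantee compatible with $Bf$ can be kept for one step and replaced by a guarantee compatible with $f$, simultaneously for all feasible distributions.

\begin{theorem}\label{th:step}
Let $f\in\Ucal$ be concave. There are measurable maps $\psi(\vv,\theta)\in[0,1]$, $\dd(\vv,\theta)\in\Delta^K$ and $\uu(\vv,\theta,x)\in[0,\infty]^{K+1}$ such that, whenever $\vv\in V_{Bf}(\theta)$,
\begin{gather}
\uu(\vv,\theta,x)\in V_f(\xi(\theta,x))\quad\text{for all }x\in\Omega_X,\label{eq:invariant}\\
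v_k\ge\psi\,\ell_k(\dd)+(1-\psi)\Bigl(e_k+\sup_{P\in\Pcal^{(k)}_\theta}\int u_k(\vv,\theta,x)\,P(\dint x)\Bigr)\quad\text{for all }k.\label{eq:keep}
\end{gather}
\end{theorem}

The two lemmas are proven in Appendix~\ref{apd:lemmas} and the theorem in Appendix~\ref{apd:step}.

\section{Minimax Optimal Sequential Tests}\label{sec:main}

Fix the maps of Theorem~\ref{th:step} for $f=\rho=B\rho$. Let $\pi_{\vv}$ be the time-homogeneous policy
\begin{equation}\label{eq:policy}
\vv_0=\vv,\qquad \vv_{n+1}=\uu(\vv_n,\theta_n,x_{n+1}),\qquad\psi_n=\psi(\vv_n,\theta_n),\qquad\dd_n=\dd(\vv_n,\theta_n).
\end{equation}
The three theorems below are the main results. They require only Assumptions 1--3.

\begin{theorem}\label{th:main}
For every initial state $\theta_0$ and every $\vv\in[0,\infty]^{K+1}$, the following are equivalent:
\begin{enumerate}
\item some policy satisfies $\bm r(\pi,\theta_0)\le\vv$;
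\item $\ip{\z}{\vv}\ge\rho(\z,\theta_0)$ for all $\z\in\Rnng^{K+1}$;
\item $\bm r(\pi_{\vv},\theta_0)\le\vv$.
\end{enumerate}
If all families are dominated, then for given $(\vv,\theta_0)$ the maps in \eqref{eq:policy} can be taken to be Borel.
\end{theorem}

\begin{theorem}\label{th:minimax}
Both minimax problems have time-homogeneous solutions.
\begin{enumerate}
\item Let $\z=(1,\bm\lambda)$. The value of \eqref{eq:weighted} is $\rho(\z,\theta_0)$, and it is attained by $\pi_{\vv}$ for every $\vv\in\partial\rho(\z,\theta_0)$. A Borel policy is optimal if and only if it has a guarantee process that starts in $\partial\rho(\z,\theta_0)$.
\item The value of \eqref{eq:constrained} is
\[
\gamma^*=\sup_{\bm\lambda\in\Rnng^K}\bigl\{\rho((1,\bm\lambda),\theta_0)-\ip{\bm\lambda}{\overline{\bm\alpha}}\bigr\}\in[0,\infty].
\]
It is attained by $\pi_{\vv}$ with $\vv=(\gamma^*,\overline{\bm\alpha})$, whether or not a maximizing $\bm\lambda$ exists. A Borel policy is optimal if and only if it has a guarantee process that starts at this $\vv$.
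\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:term}
Terminating policies are governed by the largest solution.
\begin{enumerate}
\item Every terminating policy satisfies $\bm r(\pi,\theta_0)\in V_{\orho}(\theta_0)$. Conversely, for all $\vv\in V_{\orho}(\theta_0)$ and $\eps>0$, some policy that stops on every sample path satisfies $\bm r(\pi,\theta_0)\le\vv+\eps\bm1$. In particular, the infimum in \eqref{eq:weighted} over terminating policies is $\orho((1,\bm\lambda),\theta_0)$.
\item Equation \eqref{eq:bellman} has a unique solution if and only if the hypotheses are distinguishable, meaning that for all $\theta$ and $\eps>0$ some terminating policy has $r_k(\pi,\theta)\le\eps$ for $k=1,\dots,K$.
\item If $\Pcal^{(k)}_\theta\subset\Pcal^{(0)}_\theta$ for all $k$ and $\theta$, then $\rho=\orho$ for $z_0>0$, and the solutions in Theorem~\ref{th:minimax} are terminating whenever the optimal value is finite.
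\end{enumerate}
\end{theorem}

The notion of distinguishability is modeled on that of Hoeffding and Wolfowitz \cite{HW}. Appendices~\ref{apd:main} and~\ref{apd:term} contain the proofs.

\section{Discussion}\label{sec:discussion}

\subsection{The likelihood ratio statistic}

When least favorable distributions exist, the guarantees of a minimax test are supergradients of $\rho$ at the likelihood ratios. This gives a corrected form of \cite[Theorem 8]{FZP}.

\begin{corollary}\label{cor:lr}
Suppose that the supremum defining $D\rho$ is attained everywhere, and run \eqref{eq:lr} from $\z=(1,\bm\lambda)$ with exact maximizers. Let $\pi$ be a Borel solution of \eqref{eq:weighted}, with a guarantee process as in Theorem~\ref{th:minimax}. Then, $\overline\Qbb$-almost surely on $\{S_n>0\}$, one has $\vv_n\in\partial\rho(\z_n,\theta_n)$ and
\begin{equation}\label{eq:bayes}
\begin{aligned}
\psi_n>0&\ \Longrightarrow\ \rho(\z_n,\theta_n)=g(\z_n)=\ip{\z_n}{\bm\ell(\dd_n)},\\
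\psi_n<1&\ \Longrightarrow\ \rho(\z_n,\theta_n)=z_{0,n}+D\rho(\z_n,\theta_n).
\end{aligned}
\end{equation}
Suppose further that all families are dominated, that every feasible distribution is absolutely continuous with respect to $\overline\Qbb$ on each finite horizon, and that there are no ties, in the sense that \eqref{eq:bayes} determines every $S_n\psi_n\dd_n$ almost surely. Then \eqref{eq:bayes} is also sufficient for minimax optimality.
\end{corollary}

See Appendix~\ref{apd:main} for the proof. Ties are not exceptional, because maximizing a concave functional tends to place the likelihood ratios at its kinks. At a kink, $\z_n$ does not determine $\vv_n$, and it is $\vv_n$ that records how the tie has to be broken.

\subsection{Scope and extensions}

The rule \eqref{eq:policy} depends on neither $\bm\lambda$ nor $\overline{\bm\alpha}$. Any lower semicontinuous, nondecreasing function of $\bm r$ is minimized by starting it at a suitable point of the compact set $V_\rho(\theta_0)$. The maps $\psi$, $\dd$ and $\uu$ are obtained from an existence proof, and no closed form is claimed for them.

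The proof of Theorem~\ref{th:main} uses only that $\bm\ell$ is affine and nonnegative and that $\bm e\ge0$, with $z_0$ read as $\ip{\z}{\bm e}$. It therefore applies to any finite list of such criteria, each with its own uncertainty sets. This includes pairwise error probabilities. With one run length criterion per hypothesis, it also includes the worst-case run length over $\bigcup_{k\ge1}\Pcal_k(\theta_0)$, a set that is in general not generated by conditional uncertainty sets.

For undominated sets that are not of transport type, the results are obtained only under a set-theoretic hypothesis; see the remark at the end of Appendix~\ref{apd:step}.

\section{Examples}\label{sec:examples}

In all examples $K=2$ and $\bm\lambda=(8,8)$. In the first two, only the first observation is informative: $\Omega_\Theta=\{0,1\}$, $\theta_0=0$, $\xi\equiv1$, and in state $1$ all three sets consist of the same point mass. In state $0$, the set $\Pcal^{(0)}_0$ consists of the uniform distribution, which dominates the other two sets. Every solution of \eqref{eq:bellman} then equals $g$ when $\theta=1$ and $z_0>0$.

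Consider a policy with finite $r_0$, and let $\phi(x)$ be the probability that it accepts $\mathcal H_2$ given that it observes $X_1=x$. Its cost is at least
\[
8\psi_0+(1-\psi_0)\bigl(1+8R(\phi)\bigr),\qquad R(\phi)=\sup_{P\in\Pcal^{(1)}_0}\int\phi\,\dint P+\sup_{P\in\Pcal^{(2)}_0}\int(1-\phi)\,\dint P,
\]
with equality if it never takes a second observation.

\subsection{No likelihood ratio policy is minimax}

Let $\Omega_X=\{1,2,3,4\}$, with the counting measure as reference measure, and let
\[
\Pcal^{(1)}_0=\Bigl\{\bigl(\tfrac38-t,\ \tfrac18+t,\ \tfrac14+2t,\ \tfrac14-2t\bigr):|t|\le\tfrac1{16}\Bigr\},\qquad
\Pcal^{(2)}_0=\Bigl\{\bigl(\tfrac18,\tfrac38,\tfrac14,\tfrac14\bigr)\Bigr\}.
\]
The sets are compact and convex, and the supremum in \eqref{eq:D} is attained everywhere, for $\rho$ and for $\orho$. At $\z=(1,8,8)$ the integral equals $8(\frac34+t-2|t|)$. Hence $t=0$ is the only maximizer and the minimax cost is $7$. Moreover,
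\[
R(\phi)=1-\tfrac14\bigl(\phi(2)-\phi(1)\bigr)+\tfrac1{16}\bigl\lvert\phi(2)-\phi(1)+2\phi(3)-2\phi(4)\bigr\rvert .
\]
The cost $7$ is attained by $\phi=(0,1,\frac14,\frac34)$, with guarantees $\vv_0=(1,\frac38,\frac38)$ and $\vv_1=(0,\phi,1-\phi)$.

For $t=0$, the observations $3$ and $4$ lead to the same values of $(\z_n,\theta_n)$. Every policy based on this statistic, randomized or not, thus has $\phi(3)=\phi(4)$. It follows that $R(\phi)\ge\frac{13}{16}$ and that the cost is at least $7.5$. None of the policies in \cite[Theorem 8]{FZP} is therefore minimax.

The same example applies to \cite[Theorem 9]{FZP}. For $\overline{\bm\alpha}=(\frac38,\frac38)$, one has $\gamma^*=1$ and $\bm\lambda=(8,8)$ is a maximizer, but none of these policies meets both constraints.

\subsection{No least favorable distribution exists}

Let $\Omega_X=[0,1]$ and let $\Pcal^{(2)}_0$ consist of the uniform distribution. Let $\Pcal^{(1)}_0$ consist of all Lebesgue densities $p$ with mean at most $\frac18$. This set is convex and closed in $L^1$. For $\phi(x)=\min\{2x,1\}$,
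\[
\int\min\{p,1\}\,\dint x\le\int\phi p\,\dint x+\int(1-\phi)\,\dint x\le\tfrac14+\tfrac14 .
\]
The left side approaches $\frac12$ if $p$ is the indicator of $[0,t]$, with $t\uparrow\frac12$, plus the remaining mass placed close to $0$. Hence $\phi$ gives a minimax test, with cost $5$. Equality would require $p=1$ almost everywhere on $(0,\frac12)$. This exhausts the permitted mean with only half of the mass, so the supremum in \eqref{eq:D} is not attained. A discrete example of the same phenomenon appears in \cite{LRR}.

\subsection{Two different solutions}

Let there be a single state, with $\Pcal^{(0)}=\{\iota_0\}$ and $\Pcal^{(1)}=\Pcal^{(2)}=\{\iota_1\}$. Then $Df(\z)=f(\z^\circ)$, so that $\rho=\min\{g,z_0\}$ and $\orho=g$. At $\z=(1,8,8)$ their values are $1$ and $8$, contrary to the uniqueness stated in \cite[Theorem 7]{FZP}.

If instead the hypotheses are two different distributions with support $\{1,2\}$, then $\rho=\orho=\min\{g,z_0\}$. The value $1$ is approached by terminating tests, but it is not attained by them, since their two error probabilities cannot both vanish. The $\eps$ in Theorem~\ref{th:term} thus cannot be removed, even for simple hypotheses.

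\appendix

\section{Proofs of Lemma~\ref{lm:operators} and Theorem~\ref{th:cost}}\label{apd:cost}

\begin{proof}[Proof of Lemma~\ref{lm:operators}]
In \eqref{eq:D}, take $\mu$ to be the average of $P_0,\dots,P_K$. Martingale convergence along refining finite partitions gives versions of the densities that are jointly Borel in $(\bm P,x)$. These versions are fixed from now on. By (F1), the set of pairs $(\theta,m)$ with $m(\Pcal^{(k)}_\theta)=1$ is analytic. Since the mixture depends continuously on $m$, the graph of $\Phat^{(k)}_\theta$ is analytic too. Hence $Df$ and $Bf$ are u.s.a.\ by (F1) and (F2). Monotonicity and homogeneity are immediate, and $Df\le Dg\le g$ because $g$ is a minimum of linear functions.

Let $f$ be concave. Given weights $\z,\z'$ and $\bm P,\bm P'\in\Phat_\theta$, convexity provides $\bm P''\in\Phat_\theta$ with $(z_k+z_k')P_k''=z_kP_k+z_k'P_k'$ for all $k$. By superadditivity of $f$, the integral in \eqref{eq:D} for $(\z+\z',\bm P'')$ is at least the sum of those for $(\z,\bm P)$ and $(\z',\bm P')$. So $Df$ is superadditive, and $Df$ and $Bf$ are concave.

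A concave $f$ is lower semicontinuous in $\z$, because $\z^j\to\z$ implies $\z^j\ge(1-\eta)\z$ eventually, for each $\eta>0$. Under domination, every mixture lies in the $L^1$-closure of the convex hull by the Hahn--Banach theorem. Fatou's lemma, applied along almost everywhere convergent subsequences, gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cost}]
The sequence $B^n0$ increases to a concave $\rho\in\Ucal$ that lies below every solution. Monotone convergence and an interchange of two suprema give $B\rho=\rho$. By induction, all $B^n0$ vanish when $z_0=0$, and so does $\rho$.

For countable ordinals $\beta$, define
\begin{equation}\label{eq:transfinite}
g^0=g,\qquad g^\beta=Bg^{<\beta}\quad(\beta\ge1),\qquad\text{where } g^{<\beta}=\inf_{\beta'<\beta}g^{\beta'} .
\end{equation}
These are concave members of $\Ucal$. They are nonincreasing in $\beta$ and lie above every solution. It has to be shown that the concave function $\orho=g^{<\omega_1}$ is u.s.a.\ and solves \eqref{eq:bellman}.

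The following theorem of Moschovakis \cite[7C.8]{Moschovakis} is used, in the form employed in \cite{MS}. Let $\Phi$ be a monotone map on the subsets of a Polish space $Z$. Suppose that $\{(y,t):t\in\Phi(C_y)\}$ is coanalytic whenever $Y$ is Polish and $C\subset Y\times Z$ is coanalytic. Then the least fixed point of $\Phi$ is coanalytic and equals $\bigcup_{\beta<\omega_1}\Phi^\beta$, where $\Phi^\beta=\Phi(\bigcup_{\beta'<\beta}\Phi^{\beta'})$.

Let $Z$ be the product of $\Omega_\rho$ and the discrete set of nonnegative rationals. For $C\subset Z$, put
\[
f_C(\z,\theta)=\min\bigl\{g(\z),\ \inf\{q:(\z,\theta,q)\in C\}\bigr\},\qquad\Phi(C)=\{(\z,\theta,q):Bf_C(\z,\theta)\le q\},
\]
where $B$ is evaluated with the fixed densities and with outer integrals. The map $\Phi$ is monotone. If $C\subset Y\times Z$ is coanalytic, then $f_{C_y}(\z,\theta)$ is u.s.a.\ in $(y,\z,\theta)$. By (F1) and (F2), so is $Bf_{C_y}(\z,\theta)$, and the theorem applies. Now $f_\emptyset=g$, $f_{\Phi(C)}=Bf_C$, and unions of sets correspond to infima of functions. Hence $f_{\Phi^\beta}=g^{1+\beta}$, and the least fixed point $C$ satisfies $f_C=\orho$. Thus $\orho$ is u.s.a.\ and $B\orho=\orho$.

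For nonnegative homogeneous u.s.a.\ functions, the definitions give
\begin{equation}\label{eq:sub}
B(f+h)\le Bf+Dh .
\end{equation}
Put $h^\beta(\z,\theta)=g^\beta(\z^\circ,\theta)$. Then $h^0=g$ and $h^\beta=Dh^{<\beta}$ for $\beta\ge1$. Transfinite induction with \eqref{eq:sub} yields $g^\beta\le\rho+h^\beta$, which proves part 2.

For part 3, let $h=\sum_{1\le i<j\le K}\sqrt{z_iz_j}$. Then $g\le h$ and $Dh\le ah$, so \eqref{eq:sub} gives $B^ng\le B^n0+a^nh$. The functions $B^nf$, $\rho$ and $\orho$ all lie between $B^n0$ and $B^ng$.
\end{proof}

\section{Proof of Theorem~\ref{th:lower}}\label{apd:lower}

Let $f_0,f_1,\ldots\in\Ucal$ satisfy $f_n\le Bf_{n+1}$. By (F2), mixing distributions $m_{k,n}(\z,\theta)$ concentrated on $\Pcal^{(k)}_\theta$ can be chosen measurably such that their mixtures $\bm Q_n(\z,\theta)$ attain $Df_{n+1}(\z,\theta)$ up to $\eps_n=2^{-n-2}\eps$. Construct $\z_n$, $\Qbb_k$ and $\overline\Qbb$ as in \eqref{eq:lr}, and write $\overline E$ for the expectation under $\overline\Qbb$. For every policy,
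\[
f_n(\z_n,\theta_n)\le\psi_n\ip{\z_n}{\bm\ell(\dd_n)}+(1-\psi_n)\Bigl(z_{0,n}+\overline E\bigl[f_{n+1}(\z_{n+1},\theta_{n+1})\mid x_1,\dots,x_n\bigr]\Bigr)+\eps_n .
\]
Multiply by $S_n$, take expectations and sum over $n<N$. Since $z_{k,n}$ is the density of $z_k\Qbb_k$, comparison with \eqref{eq:risk} gives
\begin{equation}\label{eq:telescope}
f_0(\z,\theta)\le\sum_{k=0}^Kz_k\,r_k(\pi,\Qbb_k)+\frac\eps2+\overline E\bigl[S_Nf_N(\z_N,\theta_N)\bigr].
\end{equation}

Next, $\Qbb_k$ is a mixture of feasible distributions. There is a Borel map $F(m,t)\in\mathcal M$ that has distribution $m$ when $t$ is uniform on $[0,1]$ \cite[Lemma 3.22]{Kallenberg}. For $\bm t\in[0,1]^{\mathbb N}$, let $\Pbb^{\bm t}$ be generated by the kernels $F(m_{k,n}(\z_n,\theta_n),t_n)$. Wherever such a kernel falls outside $\Pcal^{(k)}_{\theta_n}$, replace it by a fixed measurable selection from that set. Then $\Pbb^{\bm t}\in\Pcal_k(\theta)$. For each history, the replacement affects only a null set of $t_n$, and the distribution of the first $n$ observations depends only on $t_0,\dots,t_{n-1}$. Fubini's theorem and induction on $n$ therefore give $\Qbb_k=\int\Pbb^{\bm t}\,\dint\bm t$. Consequently $r_k(\pi,\Qbb_k)\le r_k(\pi,\theta)$, and a terminating policy stops $\Qbb_k$-almost surely.

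For the first statement, choose $N$ with $B^N0(\z,\theta)\ge\rho(\z,\theta)-\eps/2$. Take $f_n=B^{N-n}0$ for $n<N$ and $f_n=0$ for $n\ge N$. The last term in \eqref{eq:telescope} then vanishes. For the second statement, take $f_n=\orho$ for all $n$. The last term is at most $\sum_{k\ge1}z_kE_{\Qbb_k}[S_N]$, which tends to zero for terminating policies.\qed

\section{Proofs of Lemmas~\ref{lm:V} and~\ref{lm:guarantee}}\label{apd:lemmas}

\begin{proof}[Proof of Lemma~\ref{lm:V}]
For fixed $\z$, the map $\vv\mapsto\ip{\z}{\vv}$ is continuous and affine on $[0,\infty]^{K+1}$. This gives compactness and convexity. Every $\z$ is a decreasing limit of rational vectors with the same support, and $f$ is nondecreasing, so rational vectors suffice. The graph of $V_f$ is thus a countable intersection of coanalytic sets.

Let $I$ be the support of $\z$. The restriction of $f(\cdot,\theta)$ to $\Rnng^I$ has a supergradient $\cc$ at the interior point $\z$. By homogeneity, $\ip{\z}{\cc}=f(\z,\theta)$ and $\ip{\cdot}{\cc}\ge f(\cdot,\theta)\ge0$ on $\Rnng^I$. In particular $\cc\ge0$. Setting $c_k=\infty$ for $k\notin I$ gives an element of $\partial f(\z,\theta)$.
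\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:guarantee}]
For $\Pbb\in\Pcal_k(\theta_0)$, inequality \eqref{eq:guarantee} implies
\[
E_\Pbb[S_nv_{k,n}]\ge E_\Pbb\bigl[S_n\bigl(\psi_n\ell_k(\dd_n)+(1-\psi_n)e_k\bigr)\bigr]+E_\Pbb[S_{n+1}v_{k,n+1}].
\]
Iterating this and dropping the nonnegative remainder gives $v_{k,0}\ge r_k(\pi,\Pbb)$.

Conversely, let $\pi$ be Borel with $\bm r(\pi,\theta_0)\le\vv$. Set $\vv^N_n=0$ for $n\ge N$, and define $\vv^N_n$ for $n<N$ by equality in \eqref{eq:guarantee}. These functions are bounded, u.s.a.\ and nondecreasing in $N$. By monotone convergence, their limits form a guarantee process. Measurable $\eps$-maximizers in the first $N$ steps generate a $\Pbb\in\Pcal_k(\theta_0)$ with $r_k(\pi,\Pbb)\ge v^N_{k,0}-N\eps$. The initial value of the limit is therefore at most $\vv$, and raising it to $\vv$ preserves \eqref{eq:guarantee}.
\end{proof}

\section{Proof of Theorem~\ref{th:step}}\label{apd:step}

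The proof rests on a Farkas lemma whose solution depends measurably on a parameter.

\begin{lemma}\label{lm:farkas}
Let $S$ and $T$ be Polish, let $W\subset S$ be coanalytic, and let $\mu_s$ be a Borel probability kernel from $S$ to $T$. On an analytic set $\Ccal$, let $a\mapsto(s_a,A_a,R_a,b_a)$ be a Borel map, where $s_a\in S$, $b_a\in\mathbb R$, and $A_a,R_a$ are finite measures on $T$. Assume that:
\begin{enumerate}
\item each $R_a$ has finite support, and each $A_a$ is a point mass or satisfies $A_a\ll\mu_{s_a}$;
\item if $s\in W$ and $m$ is a distribution on $\{a:s_a=s\}$ under which $A_a(T)$, $R_a(T)$ and $b_a$ are bounded, then $\int R_a\,\dint m\le\int A_a\,\dint m$, as measures on $T$, implies $\int b_a\,\dint m\ge0$.
\end{enumerate}
Then there is a measurable $w\colon S\times T\to[0,\infty]$ such that, for all $a$ with $s_a\in W$,
\begin{equation}\label{eq:constraint}
\int w(s_a,\cdot)\,\dint A_a\le\int w(s_a,\cdot)\,\dint R_a+b_a .
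\end{equation}
\end{lemma}

\begin{proof}
Say that $w$ satisfies $a$ \emph{with tolerance $\eps$} if \eqref{eq:constraint} holds with $b_a+\eps$ in place of $b_a$.

\emph{Step 1: a limit operation.} For any Borel functions $w^1,w^2,\ldots\colon S\times T\to[0,\infty]$, there is a Borel $w$ with the following property: for all $a$ and $\eps$, if all but finitely many $w^j$ satisfy $a$ with tolerance $\eps$, then so does $w$.

The construction is a parametrized form of \cite[Lemma A1.1]{DS}. Enumerate the set $\mathcal W_j$ of finite rational convex combinations of $w^j,w^{j+1},\dots$. Put
\[
H_s(w)=\int e^{-w(s,t)}\mu_s(\dint t),\qquad h_j(s)=\inf_{\mathcal W_j}H_s,\qquad h(s)=\sup_jh_j(s).
\]
Let $j_n(s)$ be the least $j\ge n$ with $h_j(s)\ge h(s)-4^{-n}$. It is nondecreasing in $n$. Let $\bar w^n(s,\cdot)$ be the section of the first member of $\mathcal W_{j_n(s)}$ with $H_s\le h(s)+4^{-n}$. Then $\bar w^n$ is Borel. For fixed $s$, the midpoint of $\bar w^n$ and $\bar w^{n+1}$ comes from $\mathcal W_{j_n(s)}$, so
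\[
\int\bigl(e^{-\bar w^n/2}-e^{-\bar w^{n+1}/2}\bigr)^2\dint\mu_s=H_s(\bar w^n)+H_s(\bar w^{n+1})-2H_s\bigl(\tfrac12(\bar w^n+\bar w^{n+1})\bigr)\le4^{1-n}.
\]
Hence $\bar w^n(s,\cdot)$ converges in $[0,\infty]$ $\mu_s$-almost everywhere, for every $s$. Let $w=\limsup_n\bar w^n$. At $s=s_a$,
\[
\int w\,\dint A_a\le\limsup_n\int\bar w^n\,\dint A_a,\qquad\limsup_n\int\bar w^n\,\dint R_a\le\int w\,\dint R_a .
\]
The first inequality is Fatou's lemma if $A_a\ll\mu_s$, and it is an equality for a point mass. The second holds because $R_a$ has finite support. Since convex combinations preserve the constraints, $w$ has the stated property.

\emph{Step 2: the case of Borel $W$.} Discard all $a$ with $s_a\notin W$. The graph of $a\mapsto(s_a,A_a,R_a,b_a)$ over the remaining indices is analytic, where finite measures carry the weak topology. If it is nonempty, it is a continuous image of $\mathbb N^{\mathbb N}$. It can thus be assumed that $\Ccal=\mathbb N^{\mathbb N}$ and that the data are continuous in $a$.

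Call a set of indices $\eps$-solvable if one Borel function satisfies all of them with tolerance $\eps$. By Step 1, increasing countable unions of $\eps$-solvable sets are $\eps$-solvable. Also by Step 1, it suffices to show that $\Ccal$ is $\eps$-solvable for each $\eps>0$. Suppose that this fails for some $\eps$. Then integers $n_1,n_2,\dots$ can be chosen successively such that none of the sets
\[
\Ccal_j=\{a:a_i\le n_i\text{ for }i\le j\}
\]
is $\eps$-solvable. Their intersection $\mathcal K$ is compact. Every open set containing $\mathcal K$ contains some $\Ccal_j$, since any sequence $a^j\in\Ccal_j$ has a cluster point in $\mathcal K$.

For bounded continuous $w\ge0$, the function $\Lambda(a,w)=\int w(s_a,\cdot)\,\dint(A_a-R_a)-b_a$ is continuous in $a$ and affine in $w$. The distributions $m$ on $\mathcal K$ form a compact convex set, so the minimax theorem \cite{Fan} gives
\[
\inf_w\max_{a\in\mathcal K}\Lambda(a,w)=\max_m\inf_w\int\Lambda(a,w)\,m(\dint a).
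\]
Fix $m$ and consider the signed measure $\int\iota_{s_a}\otimes(A_a-R_a)\,m(\dint a)$ on $S\times T$. If it is not nonnegative, the infimum on the right is $-\infty$. If it is nonnegative, let $m_s$ be the conditional distribution of $a$ given $s_a=s$. Testing on a countable algebra that generates the Borel sets of $T$ shows that $\int R_a\,\dint m_s\le\int A_a\,\dint m_s$ for almost every $s$. Condition 2 then gives $\int b_a\,\dint m\ge0$, and $w=0$ shows that the infimum is at most zero.

Some bounded continuous $w\ge0$ therefore has $\Lambda(\cdot,w)<\eps$ on $\mathcal K$, and hence on some $\Ccal_j$. This is a contradiction.

\emph{Step 3: the general case.} The set $W$ is a union of disjoint Borel sets $W_\beta$, $\beta<\omega_1$, such that each analytic subset of $W$ meets only countably many of them \cite[Theorems 34.4 and 35.23]{Kechris}. On $W_\beta\times T$, let $w$ be the solution from Step 2 for $W_\beta$, and set $w=0$ elsewhere. For any finite measure on $S\times T$, the set $W$ contains a Borel set of the same marginal measure. Up to a null set, $w$ is thus composed of countably many Borel pieces. Hence $w$ is measurable.
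\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:step}]
\emph{Step A: stopping or continuing.} Fix $\theta$. Let $C$ be the set of $\vv\in[0,\infty]^{K+1}$ for which there is a triple $(\psi,\dd,\cc)$ with
\begin{equation}\label{eq:split}
\vv\ge\psi\,\bm\ell(\dd)+(1-\psi)(\bm e+\cc),\qquad\psi\in[0,1],\quad\dd\in\Delta^K,\quad\cc\in V_{Df}(\theta).
\end{equation}
The set $C$ is convex and closed under increasing coordinates. It is compact, because the right side is lower semicontinuous on a compact set of triples. By Lemma~\ref{lm:V} applied to $Df$, one has $\min_C\ip{\z}{\cdot}=Bf(\z,\theta)$ for all $\z$.

It follows that $V_{Bf}(\theta)\subset C$. Indeed, let $\vv\notin C$ and let $I\ne\emptyset$ be the set of its finite coordinates. Then $\vv+\eta\bm1\notin C$ for some $\eta>0$. In $\mathbb R^I$, separate this vector from the projections of those members of $C$ that are finite on $I$. This gives a probability vector $\z$ on $I$ with $\ip{\z}{\cdot}\ge\ip{\z}{\vv}+\eta$ on those members. Increase all coordinates of $\z$ in $I$ slightly, so that the other members of $C$ have infinite inner product. Then $\ip{\z}{\vv}<\min_C\ip{\z}{\cdot}=Bf(\z,\theta)$, that is, $\vv\notin V_{Bf}(\theta)$.

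By Lemma~\ref{lm:V}, condition \eqref{eq:split} involves $\theta$ only through the countably many numbers $Df(\z,\theta)\in[0,g(\z)]$ with rational $\z$. As a relation between $\vv$, these numbers and the triple, it defines a closed subset of a compact metrizable space. Such a relation has a Borel selector. Composing it with the measurable functions $Df(\z,\cdot)$ yields measurable maps $\psi,\dd,\cc$ of $(\vv,\theta)$ that satisfy \eqref{eq:split} whenever $\vv\in V_{Bf}(\theta)$.

\emph{Step B: constraints on the update.} Let $s=(\cc,\theta)$, and let $W$ be the coanalytic set where $\cc\in V_{Df}(\theta)$. In view of Step A, it suffices to find a measurable $\uu(s,x)$ such that, for $s\in W$,
\begin{equation}\label{eq:goal}
\uu(s,x)\in V_f(\xi(\theta,x))\ \text{ for all }x,\qquad\int u_k(s,\cdot)\,\dint P\le c_k\ \text{ for all }k\text{ and }P\in\Pcal^{(k)}_\theta .
\end{equation}
For each $k$ of transport type, introduce further nonnegative unknowns $h_k(s,y)$ and $\chi_k(s)$. These are the usual dual variables of a transport neighborhood \cite{BM}. Impose the following constraints, the last three only when $c_k<\infty$:
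\begin{enumerate}
\item[(i)] $0\le\ip{\z}{\uu(s,x)}-t$ for all $x$, all $\z\in\Delta^{K+1}$ and all $0\le t\le f(\z,\xi(\theta,x))$;
\item[(ii)] for dominated $k$, $\int u_k(s,\cdot)\,\dint P\le c_k$ for all $P\in\Pcal^{(k)}_\theta$;
\item[(iii)] for $k$ of transport type, $u_k(s,x)\le h_k(s,y)+\kappa_k(\theta,x,y)\chi_k(s)$ wherever $\kappa_k<\infty$;
\item[(iv)] for $k$ of transport type, $\int h_k(s,\cdot)\,\dint\nu^{(k)}_\theta+\chi_k(s)\le c_k$.
\end{enumerate}
They imply \eqref{eq:goal}. For transport type, this is seen by integrating (iii) with respect to $\Gamma$ and using (iv).

Together, the unknowns form one function $w$ on $S\times T$. Here $T$ is the disjoint union of $K+1$ copies of $\Omega_X$, the spaces $Y_k$, and one point for each $\chi_k$. The constraints have the form \eqref{eq:constraint}, and their parameters range over an analytic set. Condition 1 of Lemma~\ref{lm:farkas} holds if $\mu_s$ is the normalized sum of the measures $\mu^{(k)}_\theta$ and $\nu^{(k)}_\theta$ and of unit masses at the extra points.

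\emph{Step C: verification of condition 2.} Fix $s\in W$ and a distribution $m$ as in that condition, with $\int R_a\,\dint m\le\int A_a\,\dint m$. Let $m_0$ be the part of $m$ on (i), which is a finite measure on triples $(\z,x,t)$. Let $L$ be its $x$-marginal, let $\bar{\z}(x)$ be the conditional mean of $\z$ given $x$, and put $L_k=\bar z_kL$. Let $\zeta_k$ be the mass that $m$ gives to the constraints (ii) or (iv) with index $k$. In particular, $\zeta_k=0$ if $c_k=\infty$, and
\[
\int b_a\,\dint m=\ip{\bm\zeta}{\cc}-\int t\,\dint m_0 .
\]

For each $k$ there is a $P_k\in\Phat^{(k)}_\theta$ with $L_k\le\zeta_kP_k$. For dominated $k$, this is the assumed inequality of measures on the $k$th copy of $\Omega_X$. For transport type, let $\Gamma$ be the part of $m$ on (iii), with marginals $\Gamma^X$ and $\Gamma^Y$. On the three corresponding parts of $T$, the assumed inequality reads
\[
L_k\le\Gamma^X,\qquad\Gamma^Y\le\zeta_k\nu^{(k)}_\theta,\qquad\int\kappa_k\,\dint\Gamma\le\zeta_k .
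\]
Add to $\Gamma$ the image of $\zeta_k\nu^{(k)}_\theta-\Gamma^Y$ under $y\mapsto(x_k^*(\theta,y),y)$. This adds no cost, so the first marginal of the sum is $\zeta_kP_k$ with $P_k\in\Pcal^{(k)}_\theta$.

Let $\mu$ dominate $L,P_0,\dots,P_K$. Jensen's inequality, which in finite dimensions requires no continuity, followed by homogeneity and monotonicity of $f$, gives
\[
\int t\,\dint m_0\le\int f\bigl(\bar{\z}(x),\xi(\theta,x)\bigr)L(\dint x)\le\int f\bigl(\bm\zeta\bm p(x),\xi(\theta,x)\bigr)\mu(\dint x)\le Df(\bm\zeta,\theta)\le\ip{\bm\zeta}{\cc}.
\]
Hence $\int b_a\,\dint m\ge0$, and Lemma~\ref{lm:farkas} provides $\uu$.
\end{proof}

\noindent\emph{Remark.} Assumption 3 serves only to make Step 1 of Lemma~\ref{lm:farkas} available. Under the continuum hypothesis there is a medial limit \cite{Meyer}. This is a linear functional $\operatorname{med}$ on bounded sequences, lying between $\liminf$ and $\limsup$, which preserves measurability and commutes with integration for uniformly bounded sequences of functions. The operation $w=\sup_M\operatorname{med}_j\min\{w^j,M\}$ is then additive, positively homogeneous and monotone. It ignores finitely many terms and satisfies Fatou's inequality. It thus performs Step 1 for measurable functions and arbitrary $A_a$, and Steps 2 and 3 go through with measurable solutions in place of Borel ones. Using (ii) for every $k$, Theorems~\ref{th:step}--\ref{th:term} follow in that case without Assumption 3. This remark is not used elsewhere.

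\section{Proofs of Theorems~\ref{th:main} and~\ref{th:minimax} and of Corollary~\ref{cor:lr}}\label{apd:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Statement 3 implies statement 1, which implies statement 2 by Theorem~\ref{th:lower}. Assume statement 2. Since $B\rho=\rho$, relation \eqref{eq:invariant} shows that $\vv_n\in V_\rho(\theta_n)$ for every history. By \eqref{eq:keep}, $(\vv_n)$ is a guarantee process for $\pi_{\vv}$, and Lemma~\ref{lm:guarantee} gives statement 3.

If all families are dominated, run \eqref{eq:policy} with $X_{n+1}$ drawn from the average of the kernels $\mu^{(k)}_{\theta_n}$. Choose Borel maps that agree with $\psi$, $\dd$ and $\uu$ almost everywhere under the distributions of their arguments at all times $n$. By induction, the resulting policy agrees with $\pi_{\vv}$ almost surely. The same then holds under every feasible distribution, by absolute continuity on finite horizons.
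\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}]
By Theorem~\ref{th:main}, the value of \eqref{eq:weighted} is the infimum of $\ip{\z}{\vv}$ over $V_\rho(\theta_0)$. By Lemma~\ref{lm:V}, it equals $\rho(\z,\theta_0)$ and is attained exactly on $\partial\rho(\z,\theta_0)$.

Likewise, the value of \eqref{eq:constrained} is the infimum of all $\gamma\in[0,\infty]$ with $(\gamma,\overline{\bm\alpha})\in V_\rho(\theta_0)$. Weights with $z_0=0$ impose no condition, since $\rho$ vanishes there. By homogeneity, the remaining conditions say that $\gamma\ge\gamma^*$. Both characterizations now follow from Lemma~\ref{lm:guarantee}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lr}]
After any history, the rest of the guarantee process is a guarantee process for the rest of the policy. Hence $\vv_n\in V_\rho(\theta_n)$ for all $n$, by Lemma~\ref{lm:guarantee} and Theorem~\ref{th:main}. Suppose that $\vv_n\in\partial\rho(\z_n,\theta_n)$, which is true for $n=0$. Inequality \eqref{eq:guarantee} extends to mixtures, so
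\begin{align*}
\rho(\z_n,\theta_n)=\ip{\z_n}{\vv_n}
&\ge\psi_n\ip{\z_n}{\bm\ell(\dd_n)}+(1-\psi_n)\Bigl(z_{0,n}+\int\ip{\z_{n+1}}{\vv_{n+1}}\,\dint\overline Q_n\Bigr)\\
&\ge\psi_ng(\z_n)+(1-\psi_n)\Bigl(z_{0,n}+\int\rho(\z_{n+1},\theta_{n+1})\,\dint\overline Q_n\Bigr)\\
&=\psi_ng(\z_n)+(1-\psi_n)\bigl(z_{0,n}+D\rho(\z_n,\theta_n)\bigr)\ \ge\ \rho(\z_n,\theta_n).
\end{align*}
Equality holds throughout. This gives \eqref{eq:bayes} and, if $\psi_n<1$, that $\vv_{n+1}\in\partial\rho(\z_{n+1},\theta_{n+1})$ almost surely. The first claim follows by induction.

Under the additional assumptions, a Borel solution of \eqref{eq:weighted} exists and satisfies \eqref{eq:bayes}. Every other policy that satisfies \eqref{eq:bayes} has the same values $S_n\psi_n\dd_n$ almost surely under all feasible distributions. It therefore has the same performance.
\end{proof}

\section{Proof of Theorem~\ref{th:term}}\label{apd:term}

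The first claim of part 1 is contained in Theorem~\ref{th:lower}. The converse uses the following property of the functions \eqref{eq:transfinite}. For $1\le\beta\le\omega_1$ and $\eps>0$,
\begin{equation}\label{eq:descend}
\vv\in V_{g^{<\beta}}(\theta)\quad\Longrightarrow\quad\vv+\eps\bm1\in V_{g^{\beta'}}(\theta)\ \text{ for some }\beta'<\beta .
\end{equation}
To see this, let $I$ be the set of finite coordinates of $\vv$. Only probability vectors $\z$ supported on $I$ need to be checked. Rounding their coordinates up to multiples of $\eta$ produces finitely many vectors $\z'$. Choose $\beta'<\beta$ such that $g^{\beta'}\le g^{<\beta}+\eta$ at all of them. Then
\[
g^{\beta'}(\z,\theta)\le g^{\beta'}(\z',\theta)\le\ip{\z'}{\vv}+\eta\le\ip{\z}{\vv}+\eta\Bigl(1+\sum_{k\in I}v_k\Bigr),
\]
and a sufficiently small $\eta$ proves \eqref{eq:descend}.

Now let $\vv\in V_{\orho}(\theta_0)$ and $\vv_0=\vv+\frac\eps2\bm1$. By \eqref{eq:descend}, $\vv_0\in V_{g^{\beta_0}}(\theta_0)$ for a countable ordinal $\beta_0$. Define a policy that maintains $\vv_n\in V_{g^{\beta_n}}(\theta_n)$ as follows.
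\begin{itemize}
\item If $\beta_n\ge1$, use the maps of Theorem~\ref{th:step} for $f=g^{<\beta_n}$ and set $\vv_{n+1}=\uu(\vv_n,\theta_n,x_{n+1})+2^{-n-2}\eps\bm1$. Let $\beta_{n+1}$ be the least ordinal with $\vv_{n+1}\in V_{g^{\beta_{n+1}}}(\theta_{n+1})$. By \eqref{eq:descend}, $\beta_{n+1}<\beta_n$.
\item If $\beta_n=0$, test $\vv_n\in V_g$ against the indicator vector of $\{k\ge1:v_{k,n}<1\}$. This gives $\sum_{k\ge1}(1-v_{k,n})^+\le1$. Stop with probability one, assign probability $(1-v_{k,n})^+$ to $\mathcal H_k$, and add the remainder to $\mathcal H_1$. Then $\bm\ell(\dd_n)\le\vv_n$. All later guarantees are set to $\infty$.
\end{itemize}
Only countably many ordinals occur, so the policy is measurable. It stops on every sample path, because a strictly decreasing sequence of ordinals is finite. The sequence $\vv_n+2^{-n-1}\eps\bm1$ is a guarantee process, and Lemma~\ref{lm:guarantee} gives $\bm r(\pi,\theta_0)\le\vv+\eps\bm1$. The formula for the infimum follows from Lemma~\ref{lm:V}.

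By part 1, the hypotheses are distinguishable if and only if $(\infty,0,\dots,0)\in V_{\orho}(\theta)$ for all $\theta$, that is, if and only if $\orho$ vanishes whenever $z_0=0$. By part 2 of Theorem~\ref{th:cost}, this is equivalent to $\rho=\orho$, which proves part 2.

Under the inclusion in part 3, every policy with $r_0(\pi,\theta_0)<\infty$ is terminating. Part 3 therefore follows from part 1, Theorem~\ref{th:minimax} and homogeneity.\qed

\end{document}
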